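\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Best weakly compact approximation on $AL$-spaces]{Best weakly compact approximation of operators on $AL$-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acuaviva and Nasseri, extending a theorem of Weis, computed the distance from an operator between $AL$-spaces to the weakly compact operators and proved that it is attained. We give a short proof of their theorem. By truncating functions, we show that the infimum defining the De Blasi measure of a bounded subset of an $L_1$-space is attained. A standard compactness argument then transfers this from sets to operators. The proof rests on the Dunford--Pettis criterion and Tychonoff's theorem. It uses no representation of the operator, and it treats all measure spaces and both scalar fields at once.
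\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec: introduction}

An $AL$-space is a Banach lattice whose norm is additive on positive elements. By Kakutani's theorem, these lattices are exactly the spaces $L_1(X,\Sigma,\mu)$, and we work with them in that form. Their relatively weakly compact subsets are the uniformly integrable ones, by the criterion of Dunford and Pettis \cite{DP}. It is therefore natural to expect that the \emph{weak essential norm}
\begin{equation*}
    \norm{T}_w=\inf\{\norm{T-V}: V \text{ is a weakly compact operator}\}
\end{equation*}
of an operator $T$ between such spaces measures how far the image of the unit ball is from being uniformly integrable. Weis \cite{Weis} confirmed this for finite Borel measures on compact metric spaces, and showed that the infimum is a minimum. The general case is the main theorem of Acuaviva and Nasseri \cite[Theorem 1.1]{AN}. The purpose of this note is to give a simpler proof of it.

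\begin{theorem}[Acuaviva and Nasseri]\label{th: main}
    Let $(X,\Sigma,\mu)$ and $(Y,\Gamma,\nu)$ be arbitrary measure spaces, and let the scalars be real or complex. For every operator $T: L_1(X,\Sigma,\mu)\to L_1(Y,\Gamma,\nu)$ there is a weakly compact operator $W$ between the same spaces with
    \begin{equation*}
        \norm{T}_w=\norm{T-W}=\inf_{\Theta\subseteq Y,\ \nu(\Theta)<\infty}\alpha_\Theta(T).
    \end{equation*}
    Here $\alpha_\Theta(T)=\limsup_{\nu(B)\to0,\,B\subseteq\Theta}\norm{\chi_{Y\setminus\Theta}T+\chi_BT}$, and $\chi_B$ is multiplication by the indicator function of $B$.
\end{theorem}

In \cite{AN} the theorem is stated for strictly localizable measure spaces, which is shown there to be no restriction. It leads to quantitative factorization theorems and to results on weak Calkin algebras, which have since been applied in \cite{CCN, Nasseri}.

We deduce Theorem \ref{th: main} from a statement about sets. Let $D$ be a non-empty bounded subset of $F=L_1(Y,\Gamma,\nu)$. Its \emph{De Blasi measure of weak noncompactness} \cite{DeBlasi} is
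\begin{equation*}
    \omega(D)=\inf\{r\geq0: D\subseteq K+rB_F \text{ for some weakly compact } K\subseteq F\}.
\end{equation*}
We measure its lack of uniform integrability by
\begin{equation}\label{eq: beta}
    \beta(D)=\inf_{\substack{\nu(\Theta)<\infty\\ \delta>0}}\ \sup\Bigl\{\int_{(Y\setminus\Theta)\cup B}|u|\,d\nu:\ u\in D,\ B\subseteq\Theta,\ \nu(B)\leq\delta\Bigr\}.
\end{equation}

\begin{theorem}\label{th: sets}
    Let $D$ be a non-empty bounded subset of $F=L_1(Y,\Gamma,\nu)$. Then $\omega(D)=\beta(D)$, and there is an absolutely convex weakly compact set $K\subseteq F$ such that
    \begin{equation*}
        D\subseteq K+\omega(D)B_F.
    \end{equation*}
\end{theorem}

The proof in \cite[Section 4]{AN} takes Weis's theorem as its starting point. It splits $T$ into an integral and a singular part, and carries information about both through successively larger classes of measure spaces, using isomorphisms of measure algebras and separable reduction by rich families. The approximant is then obtained by truncating the kernel of the integral part. We truncate the functions $Tf$ themselves, one at a time, and restore linearity afterwards. As a result, we need neither Weis's theorem nor any of these decompositions and reductions.

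The ingredients of our argument have the following sources. Truncation at a variable level, chosen so that a prescribed mass is removed, is the device applied to kernels in \cite[Section 4.4]{AN}, in continuation of \cite{Weis}. A discrete analogue occurs in the study of best compact approximation on $\ell_1$; see \cite{MW, JS}. The description of $\omega(D)$ by integrals of the form $\int(|u|-M\one_\Theta)^+d\nu$ is due to Ka\v{c}ena, Kalenda and Spurn\'y \cite[Section 7]{KKS}. The equality $\omega(D)=\beta(D)$ is a reformulation of their result, so the point of Theorem \ref{th: sets} is the attainment. The strategy of approximating bounded sets in order to approximate operators appears, for norm compactness, in the work of Fakhoury \cite{Fakhoury}. Finally, our passage from sets to operators, Lemma \ref{lmm: linearization}, is an argument used for $L_1(0,1)$ by Johnson, Pisier and Schechtman \cite[Introduction and proof of Proposition 4.3]{JPS}. None of these results is assumed below.

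\section{Organization and notation}

Section \ref{sec: preliminaries} states the Dunford--Pettis criterion. Theorems \ref{th: sets} and \ref{th: main} are proved, in that order, in Section \ref{sec: proof}.

Operators are bounded and linear, and $B_Z$ is the closed unit ball of a Banach space $Z$. Throughout, $E=L_1(X,\Sigma,\mu)$ and $F=L_1(Y,\Gamma,\nu)$, and all subsets of $X$ and $Y$ that we consider are measurable. We write $\one_A$ for the indicator function of $A$ and $a^+$ for $\max\{a,0\}$. For a scalar $z\neq0$ we put $\sgn z=z/|z|$, and $\sgn 0=0$. We use the convention $\infty\cdot0=0$.

The upper limit in Theorem \ref{th: main} has its usual meaning,
\begin{equation*}
    \alpha_\Theta(T)=\inf_{\delta>0}\ \sup\{\norm{\chi_{(Y\setminus\Theta)\cup B}T}: B\subseteq\Theta,\ \nu(B)\leq\delta\}.
\end{equation*}
Writing the operator norm as a supremum over $B_E$, we see that
\begin{equation}\label{eq: alpha-beta}
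    \inf_{\Theta\subseteq Y,\ \nu(\Theta)<\infty}\alpha_\Theta(T)=\beta(TB_E).
\end{equation}

\section{Preliminaries}\label{sec: preliminaries}

We use the following classical criterion, which holds for every measure space.

\begin{theorem}[Dunford--Pettis]\label{th: DP}
    For a set $K\subseteq F$, the following are equivalent.
    \begin{enumerate}[label=\textup{(\alph*)}, ref=(\alph*)]
        \item\label{it: compact} $K$ is relatively weakly compact.
        \item\label{it: indicator} For every $\varepsilon>0$ there are $M\geq0$ and $\Theta\subseteq Y$ of finite measure such that $\norm{(|w|-M\one_\Theta)^+}\leq\varepsilon$ for all $w\in K$.
        \item\label{it: function} For every $\varepsilon>0$ there is $h\in F$, $h\geq0$, such that $\norm{(|w|-h)^+}\leq\varepsilon$ for all $w\in K$.
    \end{enumerate}
\end{theorem}

For the equivalence of \ref{it: compact} and \ref{it: indicator}, see \cite[246A and 247C]{Fremlin}. Condition \ref{it: function} is a restatement of \ref{it: indicator}, because the sets $\{h>1/n\}$ have finite measure and $\norm{(h-n\one_{\{h>1/n\}})^+}\to0$ by dominated convergence.

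We also use the fact that norm closed convex sets, and closed balls in particular, are weakly closed.

\section{The proof of Theorem \ref{th: main}}\label{sec: proof}

There are three steps. In Section \ref{subsec: weight} we show that $\beta(D)\leq\omega(D)$, and that $\beta(D)$ bounds, in the limit, the mass that elements of $D$ carry above large multiples of a single function $g$. In Section \ref{subsec: truncation} we remove that much mass from the top of each element of $D$. What remains is uniformly integrable, which gives Theorem \ref{th: sets}. In Section \ref{subsec: operators} we replace this non-linear approximation by a linear one.

In the first two steps, $D$ is a fixed non-empty bounded subset of $F$.

\subsection{Two estimates for $\beta(D)$.}\label{subsec: weight}

\begin{lemma}\label{lmm: lower}
    We have $\beta(D)\leq\omega(D)$.
\end{lemma}
\begin{proof}
    Suppose that $D\subseteq K+rB_F$ with $K$ weakly compact. Given $\varepsilon>0$, take $M$ and $\Theta$ as in Theorem \ref{th: DP}\,\ref{it: indicator}. For $u\in D$, choose $w\in K$ with $\norm{u-w}\leq r$. Then
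    \begin{equation*}
        |u|\leq|u-w|+(|w|-M\one_\Theta)^++M\one_\Theta,
    \end{equation*}
    so $\int_{(Y\setminus\Theta)\cup B}|u|\,d\nu\leq r+\varepsilon+M\nu(B)$ for every $B\subseteq\Theta$. Hence $\beta(D)\leq r+\varepsilon$.
\end{proof}

\begin{lemma}\label{lmm: weight}
    There is an integrable function $g: Y\to[0,1]$ such that
    \begin{equation*}
        \inf_{0\leq t<\infty}\ \sup_{u\in D}\norm{(|u|-tg)^+}\leq\beta(D).
    \end{equation*}
\end{lemma}
\begin{proof}
    Fix $C>0$ with $D\subseteq CB_F$. For each $n\geq1$, choose $\Theta_n$ and $\delta_n$ for which the supremum in \eqref{eq: beta} is at most $\beta(D)+1/n$, and put
    \begin{equation*}
        g=\sum_{n=1}^\infty\frac{2^{-n}}{1+\nu(\Theta_n)}\one_{\Theta_n}.
    \end{equation*}
    Given $n$, take a finite $t$ so large that $tg\geq C/\delta_n$ on $\Theta_n$. For $u\in D$, the set $B=\Theta_n\cap\{|u|>tg\}$ has measure at most $\delta_n$, by Markov's inequality. Since $(|u|-tg)^+$ vanishes on $\Theta_n\setminus B$, we obtain
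    \begin{equation*}
        \norm{(|u|-tg)^+}\leq\int_{(Y\setminus\Theta_n)\cup B}|u|\,d\nu\leq\beta(D)+\frac1n. \qedhere
    \end{equation*}
\end{proof}

\subsection{Truncation.}\label{subsec: truncation}

The next lemma is the reason why a best approximant exists.

\begin{lemma}\label{lmm: truncation}
    Let $g: Y\to[0,1]$ be integrable. For $u\in F$ and $t\in[0,\infty]$, put
    \begin{equation*}
        \tau_t(u)=\norm{(|u|-tg)^+},\qquad m(t)=\sup_{v\in D}\tau_t(v),
    \end{equation*}
    and let $r=\inf_{0\leq t<\infty}m(t)$. Then the set
    \begin{equation*}
        K=\{w\in F:\ \tau_t(w)\leq m(t)-r \text{ for all } 0\leq t<\infty\}
    \end{equation*}
    is absolutely convex and weakly compact, and $D\subseteq K+rB_F$.
\end{lemma}
\begin{proof}
    Each $\tau_t$ is convex and $1$-Lipschitz, vanishes at $0$, and satisfies $\tau_t(\lambda w)\leq\tau_t(w)$ for $|\lambda|\leq1$. Thus $K$ contains $0$, and is absolutely convex and norm closed, hence weakly closed. Since $m(t)-r$ takes arbitrarily small values, Theorem \ref{th: DP}\,\ref{it: function} with $h=tg$ shows that $K$ is weakly compact.

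    Let $u\in D$. We need $w\in K$ with $\norm{u-w}\leq r$. If $\norm{u}\leq r$, take $w=0$. Otherwise,
    \begin{equation*}
        \tau_0(u)=\norm{u}>r\geq\tau_\infty(u),
    \end{equation*}
    because $\tau_\infty(u)\leq\tau_t(u)\leq m(t)$ for all $t$. By dominated convergence, $s\mapsto\tau_s(u)$ is continuous on $[0,\infty]$, so $\tau_s(u)=r$ for some $s\in[0,\infty]$. Define
    \begin{equation*}
        w=\sgn(u)\min\{|u|,sg\}.
    \end{equation*}
    Then $|u-w|=(|u|-sg)^+$, and so $\norm{u-w}=r$.

    To see that $w\in K$, let $0\leq t<\infty$. If $t\geq s$, then $|w|\leq tg$ and $\tau_t(w)=0$. If $t<s$, then
    \begin{equation*}
        (|u|-tg)^+=(|w|-tg)^++(|u|-sg)^+.
    \end{equation*}
    Indeed, where $|u|\leq sg$ we have $w=u$, and elsewhere $|u|>|w|=sg\geq tg$. Integrating gives $\tau_t(w)=\tau_t(u)-r\leq m(t)-r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: sets}]
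    Take $g$ from Lemma \ref{lmm: weight}, and then $r$ and $K$ from Lemma \ref{lmm: truncation}. We have $D\subseteq K+rB_F$ and $\omega(D)\leq r\leq\beta(D)$. By Lemma \ref{lmm: lower}, these three numbers are equal.
\end{proof}

\subsection{From sets to operators.}\label{subsec: operators}

Only this last step uses that the domain is an $L_1$-space. The argument is that of \cite{JPS}, written for a general measure.

\begin{lemma}\label{lmm: linearization}
    Let $T: E\to F$ be an operator and $r\geq0$. Suppose that $TB_E\subseteq K+rB_F$, where $K\subseteq F$ is absolutely convex and weakly compact. Then there is an operator $W: E\to F$ with $WB_E\subseteq K$ and $\norm{T-W}\leq r$.
\end{lemma}
\begin{proof}
    For each $A\subseteq X$ with $0<\mu(A)<\infty$, put $e_A=\one_A/\mu(A)$ and choose $w_A\in K$ with $\norm{Te_A-w_A}\leq r$. For a finite family $\pi$ of pairwise disjoint sets of this kind, let $E_\pi=\spn\{e_A: A\in\pi\}$ and
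    \begin{equation*}
        W_\pi f=\sum_{A\in\pi}\Bigl(\int_Af\,d\mu\Bigr)w_A\qquad(f\in E).
    \end{equation*}
    Since $\sum_{A\in\pi}|\int_Af\,d\mu|\leq\norm{f}$, we have $W_\pi f\in\norm{f}K$. If $f\in E_\pi$, then $f=\sum_{A\in\pi}(\int_Af\,d\mu)e_A$, and the same inequality gives
    \begin{equation}\label{eq: simple}
        \norm{Tf-W_\pi f}\leq r\norm{f}\qquad(f\in E_\pi).
    \end{equation}

    Preorder the families $\pi$ by inclusion of the spaces $E_\pi$. Any finitely many integrable simple functions lie in a common $E_\pi$, so $(W_\pi)$ is a net. It lies in the product $\prod_{f\in E}\norm{f}K$, which is compact by Tychonoff's theorem when each factor has the weak topology. Hence some subnet converges weakly at every $f\in E$. Its limit $W$ is linear and maps $B_E$ into $K$; in particular, $W$ is bounded.

    An integrable simple function $f$ eventually belongs to $E_\pi$. As closed balls are weakly closed, \eqref{eq: simple} yields $\norm{Tf-Wf}\leq r\norm{f}$. Such functions are dense in $E$, so $\norm{T-W}\leq r$.
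\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}]
    Let $D=TB_E$. Theorem \ref{th: sets} and Lemma \ref{lmm: linearization} provide a weakly compact operator $W$ with $\norm{T-W}\leq\omega(D)$. For any weakly compact operator $V: E\to F$ we have $D\subseteq\overline{VB_E}+\norm{T-V}B_F$, so $\omega(D)\leq\norm{T}_w$. Therefore
    \begin{equation*}
        \norm{T}_w\leq\norm{T-W}\leq\omega(D)\leq\norm{T}_w.
    \end{equation*}
    By Theorem \ref{th: sets} and \eqref{eq: alpha-beta}, the common value is $\beta(D)=\inf_{\nu(\Theta)<\infty}\alpha_\Theta(T)$.
\end{proof}

\begin{rem}
    The operator $W$ constructed above has the least norm among all best approximants. Indeed, the condition for $t=0$ in the definition of $K$ gives $\norm{W}\leq m(0)-r=\norm{T}-\norm{T}_w$. By the triangle inequality, every best approximant has norm at least $\norm{T}-\norm{T}_w$.
\end{rem}

\end{document}
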